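\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^{1,p}(\mathbb{R}^n)}

\begin{document}

\title{A short proof of the symmetry and monotonicity\\ of Morrey extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Seuffert showed that an extremal of Morrey's inequality is axially symmetric, odd across a plane, monotone in the distance from its axis, and monotone along spheres. We derive all four properties from the strict convexity of $|\xi|^p$. The main step is to average the extremal with its mirror image on the set where the two are in the wrong order. The proof needs no rearrangement inequality, no differential equation, and no information about level sets or behavior at infinity.
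\end{abstract}

\section{Introduction}
For $1<p<n$, the extremals of Sobolev's inequality are given by the formula of Aubin and Talenti \cite{Aubin,Talenti}, from which their symmetry and monotonicity can be read off. For $p>n$, the corresponding estimate is Morrey's inequality
\begin{equation}\label{Morrey}
\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}\le C_*\left(\int_{\R^n}|Du|^pdx\right)^{1/p},\quad u\in\D.
\end{equation}
Here $C_*$ is the sharp constant, and $\D$ consists of the weakly differentiable functions with gradient in $L^p$, each identified with its continuous representative. A \emph{Morrey extremal} is a nonconstant function which gives equality in \eqref{Morrey}. No formula for these functions is known when $n\ge2$, so their shape has to be inferred from the inequality.

Hynd and Seuffert \cite{HS} proved that Morrey extremals exist, and that the invariances of \eqref{Morrey} bring each of them to the normal form
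\begin{equation}\label{Normal}
u(\pm e_n)=\pm1,\qquad \sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}=\frac{u(e_n)-u(-e_n)}{2^{1-n/p}},
\end{equation}
where $e_n=(0,\dots,0,1)$. Their paper \cite{HS3} describes such a function in three theorems, all of which we will reprove. The first concerns symmetry.

\begin{thm}\label{SymmThm}
Let $p>n\ge2$, and let $u$ be a Morrey extremal normalized by \eqref{Normal}. Then
$$
u\circ O=u\quad\text{and}\quad u\circ T=-u,
$$
where $O$ is any orthogonal transformation of $\R^n$ fixing $e_n$, and $Tx=x-2x_ne_n$.
\end{thm}

This was obtained in \cite{HS} from the equation $-\Delta_pu=c(\delta_{e_n}-\delta_{-e_n})$, and in \cite{HS3} from Clarkson's inequality. It has since been extended to other measures \cite{HS4} and to fractional Sobolev spaces \cite{Tavakoli}. The second theorem describes $u$ on horizontal planes.

\begin{thm}\label{AxisThm}
Let $p$, $n$ and $u$ be as in Theorem \ref{SymmThm}. The inequality $u(x^1)\le u(x^2)$ holds in each of the cases
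$$
\text{(i) }\ x^1_n=x^2_n\ge0,\ \ |x^2|\le|x^1|;\qquad\qquad
\text{(ii) }\ x^1_n=x^2_n\le0,\ \ |x^1|\le|x^2|.
$$
\end{thm}

The proof in \cite{HS3} invokes two earlier theorems: the quasiconcavity of $u$ in the upper half space \cite{HS} and the decay of $u$ at infinity \cite{HS2}. The third theorem describes $u$ on spheres.

\begin{thm}\label{SphereThm}
Let $p$, $n$ and $u$ be as in Theorem \ref{SymmThm}. The inequality $u(x^1)\le u(x^2)$ holds whenever $|x^1|=|x^2|$ and $x^1_n\le x^2_n$.
\end{thm}

Here the proof in \cite{HS3} uses the sign, the maximum and the decay of $u$, together with cap symmetrization and its P\'olya--Szeg\H{o} inequality.

We will use none of these tools. Beyond basic facts about weak derivatives, our only ingredients are \eqref{Morrey} and the strict convexity of $|\xi|^p$. For Theorem \ref{SymmThm} taken alone, the saving is small and we claim no new idea: our proof is the already short midpoint argument of \cite{HS3} with Clarkson's inequality removed. The substantial simplification is that this argument can be localized to any open set, bounded or not. The resulting Lemma \ref{CompLem} contains all three theorems, which correspond to the complement of two points, a quarter space, and a half space.

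The underlying techniques are classical. For comparison principles proved by variational arguments, see Lindqvist \cite{Lindqvist} and Mariconda and Treu \cite{MT}. Comparing a solution with its reflection is the basis of Alexandrov's method of moving planes \cite{Serrin,GNN} and of polarization \cite{BS,SW}. Truncation was applied to Morrey extremals in Section 3 of \cite{HS} to obtain pointwise bounds. Our contribution is to observe that one elementary comparison between extremals replaces all the machinery listed above.

Theorem \ref{SymmThm} is proved in section \ref{SymmSec} and the comparison lemma in section \ref{CompSec}. Theorems \ref{AxisThm} and \ref{SphereThm} follow in sections \ref{AxisSec} and \ref{SphereSec}. The appendix supplies the proof of a standard fact about truncation.

\section{Symmetry and antisymmetry}\label{SymmSec}
From now on $p>n\ge2$. We will say that an extremal $v$ has \emph{source} $a$ and \emph{sink} $b$ if $a\ne b$ and
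$$
\frac{v(a)-v(b)}{|a-b|^{1-n/p}}=C_*\left(\int_{\R^n}|Dv|^pdx\right)^{1/p}.
$$
In particular, an extremal normalized by \eqref{Normal} has source $e_n$ and sink $-e_n$. Applying \eqref{Morrey} to any $w\in\D$ at the points $a,b$ shows that
\begin{equation}\label{Minimal}
w(a)-w(b)\ge v(a)-v(b)\quad\Longrightarrow\quad\int_{\R^n}|Dw|^pdx\ge\int_{\R^n}|Dv|^pdx.
\end{equation}
Moreover, $|\xi|^2$ is strictly convex and $t^{p/2}$ is convex and strictly increasing for $t\ge0$, so
\begin{equation}\label{Convex}
\left|\frac{\xi+\eta}{2}\right|^p<\frac{|\xi|^p+|\eta|^p}{2}\quad\text{for distinct }\xi,\eta\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{SymmThm}]
Let $v$ be $u\circ O$ or $-u\circ T$. Then $(u+v)/2$ agrees with $u$ at $\pm e_n$, so \eqref{Minimal} and a change of variables give
$$
\int_{\R^n}\left|\frac{Du+Dv}{2}\right|^pdx\ge\int_{\R^n}|Du|^pdx=\int_{\R^n}\frac{|Du|^p+|Dv|^p}{2}\,dx.
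$$
By \eqref{Convex}, $Du=Dv$ almost everywhere. Since $u(e_n)=v(e_n)$, we have $u=v$.
\end{proof}

\section{Comparison of extremals}\label{CompSec}
We now average two extremals only on the set where a desired inequality between them fails.

\begin{lem}\label{CompLem}
Let $u$ be an extremal with source $a$ and sink $b$, and let $v$ be an extremal with source $a'$ and sink $b'$. Suppose $\Omega\subset\R^n$ is open and contains neither $b$ nor $a'$. If $v\le u$ on $\partial\Omega$, then $v\le u$ in $\Omega$.
\end{lem}

\begin{proof}
Set
$$
A=\{x\in\Omega: v(x)>u(x)\}\quad\text{and}\quad\varphi=\tfrac12(v-u)\mathbf{1}_A.
$$
As $v\le u$ on $\partial\Omega$, the function $\varphi$ is continuous and belongs to $\D$, with $D\varphi=\frac12(Dv-Du)\mathbf{1}_A$ (Proposition \ref{TruncProp}). Since $\varphi\ge0$ and $\varphi(b)=\varphi(a')=0$, we may use \eqref{Minimal} to compare $u+\varphi$ with $u$ and $v-\varphi$ with $v$. Both new functions have gradient $(Du+Dv)/2$ on $A$, and the gradients are unchanged off $A$. Averaging the two resulting inequalities therefore gives
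$$
\int_A\left|\frac{Du+Dv}{2}\right|^pdx\ge\int_A\frac{|Du|^p+|Dv|^p}{2}\,dx.
$$
By \eqref{Convex}, $Du=Dv$ almost everywhere in $A$. Thus $D\varphi=0$ almost everywhere in $\R^n$, so $\varphi\equiv\varphi(b)=0$ and $A$ is empty.
\end{proof}

Theorem \ref{SymmThm} is the case $\Omega=\R^n\setminus\{\pm e_n\}$ of this lemma, used in both directions. For the other two theorems, let $u$ be normalized by \eqref{Normal} and take distinct points $x^1,x^2$; there is nothing to prove when they coincide. Define the half space
$$
H=\{x\in\R^n:|x-x^2|<|x-x^1|\},
$$
let $R$ be the reflection across $\partial H$, and put $v=u\circ R$. Since $R$ is an isometry which exchanges $x^1$ and $x^2$, $v$ is an extremal with source $Re_n$ and sink $R(-e_n)$, and
\begin{equation}\label{Mirror}
v=u\ \text{ on }\partial H,\qquad v(x^2)=u(x^1).
\end{equation}
The position of $\pm e_n$ relative to $H$ is determined by the identity
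\begin{equation}\label{Side}
|{\pm e_n}-x^1|^2-|{\pm e_n}-x^2|^2=|x^1|^2-|x^2|^2\pm2(x^2_n-x^1_n).
\end{equation}
We keep this notation in the next two sections.

\section{Monotonicity away from the axis}\label{AxisSec}
Here we apply the lemma in a quarter space.

\begin{proof}[Proof of Theorem \ref{AxisThm}]
Because $u\circ T=-u$, case (ii) follows from case (i) applied to the pair $Tx^2,Tx^1$. For the same reason $u=0$ on $\{x_n=0\}$. So we may assume $x^1_n=x^2_n>0$ and $|x^2|\le|x^1|$.

Take $\Omega=H\cap\{x_n>0\}$, which contains $x^2$ and omits $-e_n$. By \eqref{Side}, $e_n\in\overline H$, so $\Omega$ also omits $Re_n$. As $x^2-x^1$ is orthogonal to $e_n$, the reflection $R$ preserves the plane $\{x_n=0\}$, and hence $v=u=0$ there. Together with \eqref{Mirror}, this shows that $v=u$ on $\partial\Omega$. Lemma \ref{CompLem} now gives $u(x^1)=v(x^2)\le u(x^2)$.
\end{proof}

\section{Monotonicity on spheres}\label{SphereSec}
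Finally, we apply the lemma in a half space.

\begin{proof}[Proof of Theorem \ref{SphereThm}]
By \eqref{Side}, $-e_n\notin H$ and $e_n\in\overline H$. The latter means that $Re_n\notin H$. In view of \eqref{Mirror}, Lemma \ref{CompLem} with $\Omega=H$ gives $u(x^1)=v(x^2)\le u(x^2)$.
\end{proof}

It follows that $\{u>c\}$ meets each sphere about the origin in the empty set, the whole sphere, or an open cap centered on the positive $x_n$-axis. We thus also recover the invariance under cap symmetrization established in \cite{HS3}.

\appendix

\section{Truncation}
Recall that if $g$ is weakly differentiable, then so is $g^+=\max\{g,0\}$, with $Dg^+=\mathbf{1}_{\{g>0\}}Dg$ (Lemma 7.6 of \cite{GT}). The following well known consequence was used in Lemma \ref{CompLem}.

\begin{prop}\label{TruncProp}
Let $\Omega\subset\R^n$ be open, let $f\in\D$ satisfy $f\le0$ on $\partial\Omega$, and set $A=\Omega\cap\{f>0\}$. Then $f\mathbf{1}_A$ is continuous and has weak gradient $\mathbf{1}_ADf$.
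\end{prop}

\begin{proof}
For $\epsilon>0$, let $f_\epsilon=(f-\epsilon)^+\mathbf{1}_\Omega$. The open sets $\Omega$ and $\{f<\epsilon\}\cup(\R^n\setminus\overline\Omega)$ cover $\R^n$, and $f_\epsilon$ equals $(f-\epsilon)^+$ on the first and $0$ on the second. So $f_\epsilon$ is continuous and has weak gradient $\mathbf{1}_{\Omega\cap\{f>\epsilon\}}Df$. As $\epsilon\to0^+$, we have $f_\epsilon\to f\mathbf{1}_A$ uniformly, and $Df_\epsilon\to\mathbf{1}_ADf$ in $L^p$ by dominated convergence.
\end{proof}

\end{document}
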